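# Hyperbolic step and canonical semi-models of parabolic self-maps in several complex variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperbolic step of a parabolic self-map of the unit disk vanishes either everywhere or nowhere. We show that this fails in the ball of $\mathbb C^q$, $q\ge2$, and we determine all automorphisms that occur as canonical semi-models of parabolic self-maps of the ball. This answers questions of Ostapyuk and of Arosio and Bracci. Using the convergence of dilated domains to their kernel, we also construct maps with any admissible elliptic semi-model at every boundary point of every strongly pseudoconvex domain of class $C^{2,\varepsilon}$.

**Contents.** 1. Introduction. 2. Kernel convergence at a boundary point. 3. Skew products of the Siegel domain. 4. Rescaled semi-models. 5. Main results. 6. Examples.

## 1. Introduction

Let $D\subset\mathbb C^q$ be a bounded domain with Kobayashi distance $d_D$, and let $f^n$ denote the iterates of a holomorphic self-map $f$ of $D$. Since $f$ does not increase $d_D$, the distance between two orbits is non-increasing in $n$.

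**Definition 1.1.** The map $f$ is *parabolic* if $(f^n)$ converges to a point of $\partial D$, the *Denjoy–Wolff point*, and $d_D(x,f^n(x))=o(n)$ for some, and hence every, $x\in D$. Its *hyperbolic step* and its *zero-step set* are
$$s_f(x):=\lim_{n\to\infty}d_D\big(f^n(x),f^{n+1}(x)\big),\qquad Z(f):=\{x\in D: s_f(x)=0\}.$$

In the unit ball $\mathbb B^q$ this agrees with the usual definition, which asks that the dilation at the Denjoy–Wolff point be $1$; see [3].

For $q=1$, the theory of parabolic maps rests on a dichotomy going back to Pommerenke and Baker [11, 5]. Either $Z(f)$ is empty and the orbits converge tangentially, or $Z(f)$ is the whole disk and the distance between any two orbits tends to zero. In several variables, the limit distances between orbits are described by the following object.

**Definition 1.2.** A *canonical semi-model* for $f$ is a triple $(\mathbb B^k,\ell,\tau)$, with $k\ge0$, $\ell:D\to\mathbb B^k$ holomorphic and $\tau\in\operatorname{Aut}(\mathbb B^k)$, such that

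1. $\ell\circ f=\tau\circ\ell$;
2. $\bigcup_{n\ge0}\tau^{-n}(\ell(D))=\mathbb B^k$;
3. $\lim_{n}d_D(f^n(x),f^n(y))=d_{\mathbb B^k}(\ell(x),\ell(y))$ for all $x,y\in D$.

It is *elliptic* if $\tau$ has a fixed point in $\mathbb B^k$, and *trivial* if $k=0$.

**Theorem 1.3** (Arosio and Bracci [3] for univalent maps, Arosio [2] in general). *Every holomorphic self-map of $\mathbb B^q$ has a canonical semi-model $(\mathbb B^{k_0},\ell_0,\tau_0)$ with $k_0\le q$ and with the following property. For each triple $(\mathbb B^k,\ell,\tau)$ satisfying (1) and (2), there is a holomorphic surjection $J:\mathbb B^{k_0}\to\mathbb B^k$ with $J\circ\ell_0=\ell$ and $J\circ\tau_0=\tau\circ J$.*

**Remark 1.4.** If the second triple also satisfies (3), then $J$ is an isometry on each of the increasing sets $\tau_0^{-n}(\ell_0(\mathbb B^q))$, so it is biholomorphic. Thus, in the ball, Definition 1.2 describes exactly the *canonical Kobayashi hyperbolic semi-model* of [2, 3].

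Taking $y=f(x)$ in (3), we get
$$s_f(x)=d_{\mathbb B^k}\big(\ell(x),\tau(\ell(x))\big),\qquad Z(f)=\ell^{-1}(\operatorname{Fix}\tau).\tag{1.1}$$

Two basic questions about parabolic self-maps of $\mathbb B^q$, $q\ge2$, have remained open.

- If the step vanishes at one point, must it vanish everywhere?
- Can the canonical semi-model be elliptic and non-trivial?

The first is raised by Ostapyuk [9], who proves that orbits converging in the restricted sense have zero step. The second is posed in [3, Sect. 5.5]. Arosio [2] shows that $\tau$ is parabolic when the step is everywhere positive. Arosio and Gumenyuk [4] find parabolic maps of the polydisc with elliptic semi-models, and record the case of the ball as open. Canonical semi-models on strongly convex domains are studied in [1].

In this paper we settle both questions. The birational map
$$f(\zeta_1,\zeta_2)=\Big(\frac1{2-\zeta_1},\ -\frac{3-\zeta_1}{4-2\zeta_1}\,\zeta_2\Big)\tag{1.2}$$
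is a parabolic self-map of $\mathbb B^2$ whose step vanishes exactly on $\{\zeta_2=0\}$ (Example 6.1). More generally, the semi-models of parabolic self-maps of $\mathbb B^q$ are precisely the parabolic automorphisms in dimension at most $q$ and the elliptic ones in dimension at most $q-1$ (Theorem 5.2). The symmetries of the ball are not needed: all these elliptic semi-models occur at every boundary point of every strongly pseudoconvex domain of class $C^{2,\varepsilon}$, and the zero-step set can be prescribed (Theorem 5.1). Corollary 5.3 describes what remains of the one-dimensional dichotomy.

The method comes from the work of Contreras, Díaz-Madrigal and Gumenyuk [6] on the slope problem in the disk. They dilate the planar domain of a semigroup, obtain a sector as its Carathéodory kernel, and read the asymptotics of the trajectories from the rescaled maps. Here the kernel is the Siegel domain. On it we let the first coordinate move as in a semigroup whose planar domain is a sector, and we let the transversal coordinates follow the dilations. The narrower the sector, the faster the orbits. For a sufficiently narrow sector, the errors made in replacing the domain by its kernel are summable along orbits.

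Several other ingredients are known. Anisotropic dilations at a strongly pseudoconvex point are those of Pinchuk's scaling method [10]. The coordinates of Section 2 come from the classical construction of peak functions [12]. The basic invariant $w/\sqrt z$ is a square root of the function $\zeta_2^2/(1-\zeta_1^2)$, used in [13, Sect. 8.4] to separate restricted limits from $K$-limits. Rescaling an orbit by automorphisms or by squeezing maps, as in Proposition 4.1, follows [2] and [1].

Section 2 compares a domain with its kernel, and Section 3 computes the semi-models of certain skew products. Section 4 derives restrictions on arbitrary parabolic maps. The main results are proved in Section 5, and Section 6 contains examples.

## 2. Kernel convergence at a boundary point

From now on $q\ge2$. For $(z,w)\in\mathbb C\times\mathbb C^{q-1}$ put
$$\rho(z,w):=\operatorname{Re}z-|w|^2,\qquad \mathbb H^q:=\{\rho>0\},\qquad \delta_t(z,w):=(tz,\sqrt t\,w)\quad(t>0).$$
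The Cayley map $z=(1+\zeta_1)/(1-\zeta_1)$, $w=(\zeta_2,\dots,\zeta_q)/(1-\zeta_1)$ identifies $\mathbb B^q$ with the Siegel domain $\mathbb H^q$ and sends $(1,0,\dots,0)$ to $\infty$. The dilations $\delta_t$ are automorphisms of $\mathbb H^q$. Powers are always principal.

Throughout this section, $D$ is a bounded strongly pseudoconvex domain with boundary of class $C^{2,\varepsilon}$, where $0<\varepsilon\le1$, and $p\in\partial D$. We assume $p=0$ and put $\kappa:=\varepsilon/2$. A suitable defining function has the expansion
$$R(x)=-\operatorname{Re}P(x)+\mathcal L(x)+O(|x|^{2+\varepsilon}).\tag{2.1}$$
Here $P$ is a holomorphic polynomial with $P(0)=0$ and $dP_0\neq0$, and $\mathcal L$ is a positive definite Hermitian form. The complex tangent space at $p$ is $T:=\ker dP_0$.

**Definition 2.1.** A map $\eta$ with values in $\mathbb C^{q-1}$, holomorphic near $\overline D$, is *adapted* if $\eta(0)=0$ and $|d\eta_0(v)|^2=\mathcal L(v)$ for all $v\in T$.

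Linear adapted maps always exist. For $c\in\mathbb R$ define
$$\Omega_c:=\{(z,w):\rho(z,w)>c(1+|z|)^{1-\kappa}\}.$$
For $C>0$, $t\ge1$ and $c=Ct^{-\kappa}$, we have
$$\delta_t^{-1}(\Omega_{-C})\subset\Omega_{-c},\qquad \Omega_c\subset\delta_t^{-1}(\Omega_C).\tag{2.2}$$
So the dilates of any domain between $\Omega_C$ and $\Omega_{-C}$ converge to the kernel $\Omega_0=\mathbb H^q$, and (2.2) gives a rate.

**Lemma 2.2.** *Let $\eta$ be adapted and let $c>0$. There are holomorphic maps $\Psi:D\to\Omega_{-c}$ and $X:\Omega_c\to D$ such that $\Psi\circ X=\mathrm{id}$, and $X(z,w)\to p$ uniformly in $w$ as $z\to\infty$. The $w$-component of $\Psi$ is $\eta$ times a zero-free function.*

*Proof.* By (2.1), there is a ball $W$ centred at $0$ such that $\operatorname{Re}P>0$ on $(\overline D\cap W)\setminus\{0\}$. Take $\chi\in C_c^\infty(W)$ with $\chi\ge0$ and $\chi=1$ near $0$. The form $(\bar\partial\chi)/P$, extended by zero, is smooth and $\bar\partial$-closed near $\overline D$. Since $\overline D$ has a basis of pseudoconvex neighbourhoods, this form equals $\bar\partial u$ for some function $u$ smooth near $\overline D$.

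Put $z:=\chi/P-u+C_0$. This function is holomorphic near $\overline D\setminus\{0\}$, and $\operatorname{Re}z\ge1$ on $D$ if the constant $C_0$ is large. The function $\xi:=1/z$ extends holomorphically near $0$, where $\xi=P+O(|P|^2)$. Hence $(\xi,\eta)$ is a system of coordinates at $0$.

Let $N:=|\xi|+|\eta|^2$, so that $|x|=O(N^{1/2})$. Write $x=v+x^\perp$ with $v\in T$ and $x^\perp\perp T$. Then $|x^\perp|=O(|dP_0(x)|)=O(N)$. It follows that $\eta(x)=d\eta_0(v)+O(N)$ and $\mathcal L(x)=|\eta|^2+O(N^{3/2})$. Thus (2.1) becomes
$$R=-\operatorname{Re}\xi+|\eta|^2+O(N^{1+\kappa}).\tag{2.3}$$

Define $\Psi:=(z,z\eta)$. Near $0$ we have
$$\rho\circ\Psi=\frac{\operatorname{Re}\xi-|\eta|^2}{|\xi|^2}.$$
At points of $D$ close to $0$, (2.3) gives $N\le3|\xi|$, and therefore $\rho\circ\Psi\ge-C|z|^{1-\kappa}$. On the rest of $D$, the map $\Psi$ is bounded. So $\Psi(D)\subset\Omega_{-C}$ for large $C$.

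Conversely, let $(z,w)\in\Omega_C$ and put $\xi:=1/z$, $\eta:=w/z$. Then $|\eta|^2\le|\xi|\le1/C$. For large $C$ there is a unique point $X(z,w)$ near $0$ with these coordinates. It satisfies $N\le2|\xi|$ and $\operatorname{Re}\xi-|\eta|^2>C|\xi|^{1+\kappa}$. By (2.3), it lies in $D$ if $C$ is large enough. Clearly $\Psi\circ X=\mathrm{id}$, and $X(z,w)\to0$ as $z\to\infty$.

Finally, replace $\Psi$ by $\delta_t^{-1}\circ\Psi$ and $X$ by $X\circ\delta_t$ with $t$ large, and use (2.2). ∎

A shear now allows us to pass from $D$ to the kernel and back.

**Proposition 2.3.** *Let $\eta$ be adapted. There are holomorphic maps $A:D\to\mathbb H^q$ and $B:\mathbb H^q\to D$, and a constant $b>0$, with the following properties.*

*(A) $A(B(z,w))=(\psi(z),w)$, where $\psi$ is holomorphic in the right half-plane and*
$$\operatorname{Re}\psi(z)\ge\operatorname{Re}z+b,\qquad|\psi(z)-z|\le3(1+|z|)^{1-\kappa}.\tag{2.4}$$

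*(B) $B(z,w)\to p$ uniformly in $w$ as $\operatorname{Re}z\to+\infty$.*

*(C) The $w$-component of $A$ is $\eta$ times a zero-free function.*

*Proof.* Put $b:=\frac16\sin(\kappa\pi/4)$. Choose $0<c\le b/2$ so small that
$$(1-\kappa)\big(\tfrac\pi2+\arcsin c\big)\le\big(1-\tfrac\kappa2\big)\tfrac\pi2.$$
Let $(z,w)\in\Omega_{-c}$. Since $\operatorname{Re}z>-c(1+|z|)$ and $c<1/4$, we have $\operatorname{Re}(z+1)>\frac12-c|z+1|$. Hence $|\arg(z+1)|<\frac\pi2+\arcsin c$ and $|z+1|>2/5$. The last inequality gives $1+|z|\le6|z+1|$. Consequently,
$$\operatorname{Re}\,(z+1)^{1-\kappa}\ge b(1+|z|)^{1-\kappa}.$$

Define $\sigma(z):=z+(z+1)^{1-\kappa}$ and $S(z,w):=(\sigma(z),w)$. On $\Omega_{-c}$ we then have
$$\rho\circ S\ge\rho+b(1+|z|)^{1-\kappa},\qquad 1+|\sigma(z)|\le2(1+|z|).$$
As $b\ge2c$, it follows that $S(\Omega_{-c})\subset\mathbb H^q$ and $S(\mathbb H^q)\subset\Omega_c$.

With $\Psi$ and $X$ from Lemma 2.2, put $A:=S\circ\Psi$ and $B:=X\circ S$. Then $A\circ B=S\circ S$, so (A) holds with $\psi:=\sigma\circ\sigma$. Assertions (B) and (C) follow from Lemma 2.2. ∎

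## 3. Skew products of the Siegel domain

Fix $0\le k\le q-1$ and a unitary map $U$ of $\mathbb C^k$. Write $w=(w',w'')\in\mathbb C^k\times\mathbb C^{q-1-k}$ and $Vw:=(Uw',w''/2)$.

**Lemma 3.1.** *Let $G(z,w)=(\varphi(z),\mu(z)Vw)$ be a holomorphic self-map of $\mathbb H^q$, with $\mu$ zero-free. Put*
$$\Theta(z):=\mu(z)\frac{\sqrt z}{\sqrt{\varphi(z)}}.$$
*Suppose that, locally uniformly in the right half-plane,*

*(i) $\varphi^n(z)/r_n\to1$ for some positive numbers $r_n\to\infty$;*

*(ii) the series $\sum_n|\Theta(\varphi^n(z))-1|$ converges.*

*Then $G$ is parabolic and has the canonical semi-model $(\mathbb B^k,\ell,U)$, where*
$$\ell(z,w):=L(z)w',\qquad L(z):=\frac1{\sqrt z}\prod_{n\ge0}\Theta(\varphi^n(z)).$$
*The function $L$ is zero-free, and $\ell(\mathbb H^q)=\mathbb B^k$.*

*Proof.* By (ii), $L$ is holomorphic and zero-free. It satisfies $\mu\cdot(L\circ\varphi)=L$, so $\ell\circ G=U\circ\ell$. Write $G^n(z,w)=(z_n,w_n)$. Then
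$$w_n=\sqrt{z_n}\;\frac1{\sqrt z}\prod_{j<n}\Theta(z_j)\;V^nw.$$
The maps $T_n(z,w',w''):=\delta_{r_n}^{-1}(z,U^{-n}w',w'')$ are automorphisms of $\mathbb H^q$. By (i) and (ii),
$$T_n(G^n(z,w))\longrightarrow(1,L(z)w',0).\tag{3.1}$$

The limit lies in the closure of $\mathbb H^q$. If $k\ge1$, letting $|w'|^2\to\operatorname{Re}z$ gives $|L(z)|^2\operatorname{Re}z\le1$. Since $|w'|^2<\operatorname{Re}z$ in $\mathbb H^q$, we get $|\ell|<1$.

Under the Cayley map, $\{1\}\times\mathbb B^k\times\{0\}$ corresponds to a linear slice of $\mathbb B^q$, so it is an isometric copy of $\mathbb B^k$. Hence (3.1) gives property (3) of Definition 1.2.

Next, $\sqrt{z_n}\,L(z_n)=\prod_{j\ge n}\Theta(z_j)\to1$ and $\operatorname{Re}z_n/|z_n|\to1$. So $\ell$ maps the slices $\{z=z_n\}$ of $\mathbb H^q$ onto balls centred at $0$ whose radii tend to $1$. Thus $\ell$ is onto.

Finally, all orbits tend to $\infty$, and by (1.1) the step vanishes at $(1,0)$. Summing the steps along this orbit shows that $G$ is parabolic. ∎

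Now fix $0<\alpha<\kappa$. The vector field $z^{1-\alpha}$ generates a semigroup in the right half-plane with Koenigs function $iz^\alpha/\alpha$. Its planar domain is a sector whose two angular extents, in the terminology of [6], equal $\alpha\pi/2$. We use a discrete version of this semigroup, lifted to $\mathbb H^q$ along the dilations:
$$m(z):=1+z^{-\alpha},\qquad M(z,w):=\big(z\,m(z),\sqrt{m(z)}\,Vw\big).$$

**Proposition 3.2.** *The map $M$ is a self-map of $\mathbb H^q$. If $\psi$ satisfies (2.4), then*
$$G(z,w):=\big(\psi(z\,m(z)),\sqrt{m(z)}\,Vw\big)$$
*satisfies the hypotheses of Lemma 3.1. Its first component $\varphi$ obeys $\operatorname{Re}\varphi(z)\ge\operatorname{Re}z+b$.*

*Proof.* For $\operatorname{Re}z>0$ we have $|m(z)|\ge1$, and $\arg m(z)$ lies between $0$ and $-\alpha\arg z$. Therefore $|\arg(zm(z))|\le|\arg z|$, which gives
$$\operatorname{Re}(z\,m(z))\ge|m(z)|\operatorname{Re}z\ge\operatorname{Re}z.$$
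It follows that $M$ and $G$ map $\mathbb H^q$ into itself, and that $\operatorname{Re}\varphi(z)\ge\operatorname{Re}z+b$. In particular, $\operatorname{Re}\varphi^n(z)\ge nb$.

By (2.4), $\varphi(z)=z\,m(z)\big(1+O(|z|^{-\kappa})\big)$ as $z\to\infty$ in the half-plane. Hence
$$\varphi(z)^\alpha=z^\alpha+\alpha+O\big(|z|^{-\alpha}+|z|^{\alpha-\kappa}\big),\qquad\Theta(z)=1+O(|z|^{-\kappa}).$$
Since $\alpha<\kappa$, the first relation shows that $\varphi^n(z)^\alpha/n\to\alpha$ locally uniformly. This is (i), with $r_n=(\alpha n)^{1/\alpha}$. The second relation then gives
$$\Theta(\varphi^n(z))-1=O(n^{-\kappa/\alpha}),$$
and (ii) follows because $\kappa/\alpha>1$. ∎

## 4. Rescaled semi-models

We turn to restrictions on arbitrary parabolic maps. Both come from rescaling the intertwining map along an orbit and passing to a limit.

We need one known fact [7, 8]. If $D$ is a bounded strongly pseudoconvex domain of class $C^2$ and $x_n\to\partial D$, then there are univalent maps $E_n:D\to\mathbb B^q$ with
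$$E_n(x_n)=0,\qquad t_n\mathbb B^q\subset E_n(D),\qquad t_n\to1.\tag{4.1}$$
For $D=\mathbb B^q$ one can take automorphisms.

**Proposition 4.1.** *Let $D\subset\mathbb C^q$ be a bounded strongly pseudoconvex domain of class $C^2$. If a parabolic self-map $f$ of $D$ has an elliptic canonical semi-model $(\mathbb B^k,\ell,\tau)$, then $k\le q-1$.*

*Proof.* After a conjugation we may assume that $\tau$ is unitary. By Definition 1.2(2), $\ell(D)$ has positive measure and contains $0$. Choose $x_0$ with $\ell(x_0)=0$ and put $x_n:=f^n(x_0)$. With $E_n$ as in (4.1), define
$$g_n:=E_n\circ f^n,\qquad h_n:=\tau^{-n}\circ\ell\circ E_n^{-1}.$$
Then $g_n(x_0)=0$, $h_n(0)=0$ and $h_n\circ g_n=\ell$. Along a subsequence, $g_n\to g$ and $h_n\to h$, where $g:D\to\mathbb B^q$ and $h:\mathbb B^q\to\mathbb B^k$ are holomorphic and $h\circ g=\ell$.

By (4.1) and Definition 1.2(3),
$$d_{\mathbb B^q}(0,g(x))=\lim d_D(x_n,f^n(x))=d_{\mathbb B^k}(0,\ell(x)).$$
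Thus $|h(g(x))|=|g(x)|$ for all $x\in D$. By the equality case of the Schwarz lemma, $h$ is linear on the disk through $0$ and $g(x)$. Therefore $\ell=dh_0\circ g$. Since $\ell(D)$ has positive measure, $dh_0$ is surjective, and so $k\le q$.

Suppose that $k=q$. Then $dh_0$ is invertible, so for large $n$ in the subsequence the maps $h_n$ are injective on a fixed neighbourhood of $0$. Let $y_n:=E_n(x_{n+1})$. We have $h_n(y_n)=0=h_n(0)$. Also $y_n\to0$, because $s_f(x_0)=0$ by (1.1). Hence $x_{n+1}=x_n$ for some $n$, which is impossible for a parabolic map. ∎

The *Korányi regions* of $\mathbb H^q$ at $\infty$ are the sets $\{\rho(z,w)>c|z+1|\}$ with $0<c<1$.

**Proposition 4.2.** *Let $f$ be a parabolic self-map of $\mathbb H^q$ with Denjoy–Wolff point $\infty$. If some orbit has infinitely many points in one Korányi region, then the canonical semi-model of $f$ is elliptic.*

*Proof.* Let $(\mathbb B^k,\ell,\tau)$ be the semi-model. Suppose that the points $f^{n_j}(x)=(z_j,w_j)$ lie in a Korányi region, and put $r_j:=|z_j|$. Then $r_j\to\infty$, and the points $\delta_{r_j}^{-1}(z_j,w_j)$ stay in a compact subset of $\mathbb H^q$. Define
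$$f_j:=\delta_{r_j}^{-1}\circ f\circ\delta_{r_j},\qquad h_j:=\tau^{-n_j}\circ\ell\circ\delta_{r_j}.$$
The map $h_j$ sends $\delta_{r_j}^{-1}(z_j,w_j)$ to $\ell(x)$. So a subsequence converges to a holomorphic map $h:\mathbb H^q\to\mathbb B^k$.

Write $f(r,0)=(a(r),v(r))$ for $r>0$. The Julia–Wolff–Carathéodory theorem gives $a(r)/r\to1$ as $r\to\infty$, and Julia's lemma gives $\operatorname{Re}a(r)-|v(r)|^2\ge r$; see [13, Sect. 8.5]. Hence $|v(r)|^2/r\to0$, and so $f_j(1,0)\to(1,0)$.

Passing to the limit in $h_j\circ f_j=\tau\circ h_j$ at the point $(1,0)$, we see that $\tau$ fixes $h(1,0)$. ∎

## 5. Main results

We begin with general domains.

**Theorem 5.1.** *Let $D\subset\mathbb C^q$, $q\ge2$, be a bounded strongly pseudoconvex domain of class $C^{2,\varepsilon}$, and let $p\in\partial D$.*

*(A) Let $U$ be a unitary map of $\mathbb C^k$. There is a parabolic self-map of $D$ with Denjoy–Wolff point $p$ and a canonical semi-model $(\mathbb B^k,\ell,U)$ if and only if $k\le q-1$.*

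*(B) Let $\Gamma$ be holomorphic near $\overline D$, with values in $\mathbb C^k$. Suppose that $\Gamma(p)=0$ and that $d\Gamma_p$ maps the complex tangent space at $p$ onto $\mathbb C^k$. Then there is a parabolic self-map $f$ of $D$ with Denjoy–Wolff point $p$ such that*
$$Z(f)=\{x\in D:\Gamma(x)=0\}.$$

*Proof of (A).* Necessity is Proposition 4.1. For sufficiency, choose an adapted map $\eta$. Take $A$, $B$ and $\psi$ from Proposition 2.3, and $M$ and $G$ from Proposition 3.2. Define
$$f:=B\circ M\circ A:D\to D.$$
Since $G=A\circ B\circ M$, we have
$$A\circ f=G\circ A,\qquad f^{n+1}=B\circ M\circ G^n\circ A.\tag{5.1}$$
The first coordinate of $M\circ G^n$ has real part at least $nb$. By Proposition 2.3(B), $f^n\to p$ uniformly on $D$.

Let $(\mathbb B^k,\ell_G,U)$ be the semi-model of $G$ given by Lemma 3.1, and put $\ell:=\ell_G\circ A$. By (5.1), $\ell\circ f=U\circ\ell$. Moreover, $\ell\circ B\circ M=\ell_G\circ G=U\circ\ell_G$, so $\ell(D)=\mathbb B^k$.

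For $x,y\in D$, the two identities in (5.1) give
$$d_{\mathbb H^q}\big(G^{n+1}(Ax),G^{n+1}(Ay)\big)\le d_D\big(f^{n+1}(x),f^{n+1}(y)\big)\le d_{\mathbb H^q}\big(G^n(Ax),G^n(Ay)\big).$$
Both outer terms tend to $d_{\mathbb B^k}(\ell(x),\ell(y))$. Hence $(\mathbb B^k,\ell,U)$ is a canonical semi-model for $f$. By (1.1), the step vanishes on the non-empty set $\ell^{-1}(0)$, so $f$ is parabolic.

*Proof of (B).* Let $T'':=T\cap\ker d\Gamma_p$, and let $T'$ be its $\mathcal L$-orthogonal complement in $T$. Choose $\Lambda\in GL(k,\mathbb C)$ with $|\Lambda\,d\Gamma_p(v)|^2=\mathcal L(v)$ for $v\in T'$. Choose also a linear map $\eta''$ into $\mathbb C^{q-1-k}$ that vanishes on $T'$ and satisfies $|\eta''(v)|^2=\mathcal L(v)$ on $T''$. Then $\eta:=(\Lambda\Gamma,\eta'')$ is adapted.

Carry out the construction in (A) with this $\eta$ and with $U=-\mathrm{id}$. By Proposition 2.3(C) and Lemma 3.1, $\ell$ is $\Lambda\Gamma$ times a zero-free function. By (1.1), $Z(f)=\ell^{-1}(0)=\Gamma^{-1}(0)$. ∎

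In the ball we obtain the complete list of semi-models.

**Theorem 5.2.** *Let $q\ge2$ and $\tau\in\operatorname{Aut}(\mathbb B^k)$. There is a parabolic self-map of $\mathbb B^q$ with a canonical semi-model $(\mathbb B^k,\ell,\tau)$ if and only if one of the following holds:*

*(i) $\tau$ is parabolic and $1\le k\le q$;*

*(ii) $\tau$ has a fixed point in $\mathbb B^k$ and $0\le k\le q-1$.*

*In both cases the map can be chosen univalent. In case (ii) it can be chosen in a continuous one-parameter semigroup.*

*Proof.* Let $f$ be parabolic with semi-model $(\mathbb B^k,\ell,\tau)$. By Theorem 1.3 and Remark 1.4, $k\le q$. Since
$$d_{\mathbb B^k}(\ell(x),\tau^n(\ell(x)))\le d_{\mathbb B^q}(x,f^n(x))=o(n),$$
the automorphism $\tau$ is not hyperbolic. So it is parabolic or has a fixed point. In the second case $k\le q-1$, by Proposition 4.1.

Assume (i). Realize $\tau$ on $\mathbb H^k$ with its boundary fixed point at $\infty$. Then $\tau$ preserves $\rho$, so $\tau\times\mathrm{id}$ is an automorphism of $\mathbb H^q\subset\mathbb H^k\times\mathbb C^{q-k}$. The map $f(x',x''):=(\tau(x'),x''/2)$ is a univalent parabolic self-map of $\mathbb H^q$. Moreover,
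$$(\tau\times\mathrm{id})^{-n}\big(f^n(x',x'')\big)\to(x',0).$$
Hence the projection onto $\mathbb H^k$ gives a canonical semi-model with automorphism $\tau$.

Assume (ii). After a conjugation, $\tau=e^{H}$ with $H$ skew-Hermitian. For $t\ge0$ put
$$F_t(z,w',w''):=\Big(z+t,\ \frac{\sqrt{z+t}}{\sqrt z}\,\big(e^{tH}w',\,2^{-t}w''\big)\Big).$$
Since $|1+t/z|\operatorname{Re}z\le\operatorname{Re}z+t$, these maps form a continuous semigroup of univalent self-maps of $\mathbb H^q$. Lemma 3.1 applies to $F_1$ with $r_n=n$ and $\Theta\equiv1$. It yields the semi-model $(\mathbb B^k,\,w'/\sqrt z,\,\tau)$. ∎

**Corollary 5.3.** *Let $f$ be a parabolic self-map of $\mathbb B^q$, $q\ge2$.*

*(A) The set $Z(f)$ is either empty or an analytic set without isolated points. Every dimension from $1$ to $q$ occurs.*

*(B) If $Z(f)$ is empty, then every orbit eventually leaves each Korányi region at the Denjoy–Wolff point.*

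*Proof.* By (1.1) and Definition 1.2(2), $Z(f)$ is non-empty exactly when $\tau$ has a fixed point. In that case we may take $\tau$ unitary, and $k\le q-1$. Then $Z(f)$ is the zero set of the $k$ holomorphic components of $\tau\circ\ell-\ell$. So each of its irreducible components has dimension at least $q-k\ge1$. For $\tau=-\mathrm{id}$ on $\mathbb C^k$, the map $F_1$ above has $Z(F_1)=\{w'=0\}$, which has dimension $q-k$. This proves (A). Assertion (B) follows from Proposition 4.2. ∎

**Remark 5.4.** Two further one-dimensional facts fail. Taking $\tau=\mathrm{id}$ and $k\ge1$ gives a map with zero step everywhere that has orbits staying at positive distance from each other. Also, by (3.1), every orbit of $F_1$ converges within a Korányi region, although for $\tau\neq\mathrm{id}$ almost all of them have positive step. So in (B) it is not enough to assume that the given orbit has positive step.

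**Remark 5.5.** The Hölder condition on $\partial D$ is used to make the errors in Proposition 3.2 summable. We do not know whether Theorem 5.1 holds for all boundaries of class $C^2$. For general $D$ we do not claim that the maps are univalent.

## 6. Examples

Our first example shows that regularity at the boundary does not restore the dichotomy.

**Example 6.1.** The map (1.2) is holomorphic and injective near the closed ball. On $\mathbb H^2$ it becomes
$$G(z,w)=\Big(z+2,\ -\frac{z+2}{z+1}\,w\Big).$$
If $a:=\operatorname{Re}z>|w|^2$, then
$$\Big|\frac{z+2}{z+1}\Big|^2|w|^2<\frac{a(a+2)^2}{(a+1)^2}<a+2,$$
so $G$ is a self-map of $\mathbb H^2$. Lemma 3.1 applies with $k=1$, $U=-1$, $r_n=2n$ and $\Theta(z)=\big(1-(z+1)^{-2}\big)^{1/2}$. Therefore $G$ is parabolic and
$$s_G(z,w)=d_{\mathbb B^1}\big(L(z)w,\,-L(z)w\big),$$
with $L$ zero-free. The step vanishes if and only if $w=0$, that is, if and only if $\zeta_2=0$.

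The next example shows that the zero-step orbits may have any non-tangential slope.

**Example 6.2.** Let $\beta_1,\beta_2\in(0,\pi]$, and put
$$\alpha:=\frac{\beta_1+\beta_2}\pi,\qquad\theta_0:=\frac\pi2\,\frac{\beta_2-\beta_1}{\beta_1+\beta_2},\qquad\gamma:=\frac{1+i\tan\theta_0}2.$$
The function $h(z):=ie^{-i\alpha\theta_0}z^\alpha$ maps the right half-plane onto the sector with angular extents $\beta_1$ and $\beta_2$. For the semigroup $\varphi_t:=h^{-1}(h+it)$, the argument of $\varphi_t(z)$ tends monotonically to $\theta_0$, and $t^{-1/\alpha}\varphi_t(z)\to e^{i\theta_0}$.

In the coordinates $z$ and $u:=z^{-\gamma}w$, the domain $\mathbb H^2$ is given by
$$|u|^2<Q(\arg z),\qquad Q(\theta):=e^{\theta\tan\theta_0}\cos\theta,\quad|\theta|<\pi/2.$$
The function $Q$ increases for $\theta<\theta_0$ and decreases for $\theta>\theta_0$. Hence $(z,u)\mapsto(\varphi_t(z),e^{it}u)$ defines a semigroup $(F_t)$ in $\mathbb H^2$.

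Compose $F_t$ with the automorphism $(z,w)\mapsto(z/r,\,e^{-it}r^{-\gamma}w)$, where $r=t^{1/\alpha}$. As $t\to\infty$, the result tends to $(e^{i\theta_0},e^{i\theta_0\gamma}u)$, and the slice $\{z=e^{i\theta_0}\}$ is an isometrically embedded disk. As in Lemma 3.1, it follows that $F_t$, $t>0$, has the canonical semi-model given by $\ell=u/\sqrt{Q(\theta_0)}$ and the rotation by $e^{it}$. For $0<t<2\pi$ its zero-step set is $\{w=0\}$, where it acts as $\varphi_t$.

Finally, zero-step sets need not be connected or smooth.

**Example 6.3.** Apply Theorem 5.1(B) to $D=\mathbb B^2$ and $p=(1,0)$. For $\Gamma=\zeta_2(\zeta_2-\frac12)$ we obtain a parabolic map whose zero-step set consists of two disjoint disks. For $\Gamma=\zeta_1\zeta_2$ it consists of two disks crossing at the origin.
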